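# Strict stationarity of non-Gaussian multivariate ARCH processes is undecidable

Claude

*Autonomous unpublished manuscript*

We study the multivariate ARCH(1) model in BEKK form, driven by noise with independent and identically distributed components. For every non-Gaussian noise density satisfying mild conditions, no algorithm can decide whether the model has a strictly stationary solution. This is so in a fixed dimension and along a single line in the parameter space. It remains so if the algorithm need only tell geometrically ergodic models from models that explode at a fixed exponential rate.

For Gaussian noise the latter task can be performed in every dimension, so its solvability characterizes the normal law. The proof shows that the logarithms of the components of the process can be made to run a Turing machine.

## 1. Introduction

This paper concerns the question of when a multivariate GARCH model is strictly stationary. We work with the ARCH(1) case of the BEKK model of Engle and Kroner [7],

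$$X_n=\Sigma_n^{1/2}\varepsilon_n, \tag{1.1}$$

$$\Sigma_n=C+\sum_{k=1}^K A_kX_{n-1}X_{n-1}^*A_k^*. \tag{1.2}$$

Here $C$ is positive definite, $A_1,\dots,A_K$ are real $d\times d$ matrices, $\Sigma_n^{1/2}$ is the positive definite square root and $(\varepsilon_n)$ is i.i.d. An impossibility result for this model also applies to the class of all BEKK GARCH$(p,q)$ models, which contains it.

In dimension one, stationarity is governed by the sign of a Lyapunov exponent, both for GARCH [3, 17] and for its continuous-time version COGARCH [14]. In higher dimensions, the conditions available for general noise are only sufficient. Stelzer [21], who introduced the continuous-time analogue of the BEKK model, obtained such a condition by comparison with a univariate process, and further ones are given in [22]. Boussama, Fuchs and Stelzer [5] proved that BEKK processes are geometrically ergodic in the region of covariance stationarity. They observed that going beyond this region is in principle a matter of finding a suitable Foster–Lyapunov function. For Gaussian noise, (1.1)–(1.2) can be rewritten as a linear stochastic recurrence equation [15, 18], and then the necessary and sufficient condition of Bougerol and Picard [4] applies. One might expect the restriction to Gaussian noise to be merely technical.

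We show that it is essential. Suppose that the components of $\varepsilon_n$ are independent with a common non-Gaussian density, for instance a standardized Student or Laplace density. Then there is no effective necessary and sufficient condition for strict stationarity. The reason is that $E\log|u^*\varepsilon_n|$ then depends on the direction of the unit vector $u$. Through the matrix square root, the growth rate of one component of $X_n$ can be made to depend on which of several other components is largest. Such comparisons are enough to compute with.

Undecidability of stability is known for constrained random walks and queueing networks [9, 10], for saturated linear systems [2] and, recently, for signed ReLU Hawkes processes [1]. In those models, switching is part of the definition. Model (1.1)–(1.2) contains no thresholds, and its multiplicative noise has a positive density and cannot be turned off. From Blondel, Bournez, Koiran and Tsitsiklis [2] we take the idea of combining Hooper's theorem with a Cantor set encoding of a machine. The method of fluid limits comes from queueing theory [6, 20].

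Section 2 collects preliminaries, and the main results are stated in Section 3. In Section 4 the halting problem is encoded in a one-parameter family of piecewise linear maps. In Section 5 we construct an ARCH process whose fluid limits iterate these maps. All proofs are given in Section 6.

## 2. Preliminaries

### 2.1. Notation

We write $A^*$ for the transpose of a matrix, $|x|$ for the Euclidean norm, $\|x\|$ for the maximum norm and $x^+$ for the componentwise positive part of a vector. Stationary solutions are understood to be non-anticipative. They therefore correspond to the stationary distributions of the Markov chain $(X_n)$.

### 2.2. The noise

***Assumption 2.1.*** *The components of $\varepsilon_n$ are independent with a common density $f$. This density is bounded, continuous and strictly positive, with mean zero and variance one.*

This is assumed throughout. We call $f$ *computable* if some algorithm evaluates its distribution function at rational points to any prescribed accuracy. The usual densities with rational shape parameters are computable.

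Let $\xi=(\xi_1,\xi_2,\dots)$ denote a vector of suitable length with independent components of density $f$. Put

$$\phi(u)=E\log|u^*\xi|-\log|u|,\qquad u\in\mathbb R^r\setminus\{0\},$$

and $\phi_0=E\log|\xi_1|$. The value $\phi(u)$ does not change if $u$ is multiplied by a non-zero scalar or zero coordinates are inserted.

**Lemma 2.2.** (i) *For each $r$, the moments $E|u^*\xi|^{\pm1/2}$ are bounded over the unit vectors $u\in\mathbb R^r$, and $\phi$ is bounded and continuous.*

(ii) *If $f$ is computable, then so is $\phi$ at rational vectors.*

(iii) *If $f$ is not Gaussian, then $\phi$ is non-constant on $\mathbb R^r\setminus\{0\}$ for some $r\ge2$.*

### 2.3. Computability

Let $(\mathsf M_e)_{e\in\mathbb N}$ be a standard enumeration of the Turing machines. Started on the blank tape, a machine accepts, rejects or runs forever. Let $\mathcal A$ and $\mathcal R$ be the sets of indices for which it accepts and rejects, respectively. Both sets are infinite, and they are *recursively inseparable*: no algorithm terminates for every $e$, answers "yes" on $\mathcal R$ and answers "no" on $\mathcal A$ (see [19]).

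We also need Hooper's reduction of the halting problem to the mortality problem ([12]; see also [2, 13]). Applied to a machine that halts exactly when $\mathsf M_e$ rejects, it reads as follows.

**Theorem 2.3 (Hooper).** *From $e$ one can compute a one-tape Turing machine $\mathsf T_e$ such that $e\in\mathcal R$ if and only if $\mathsf T_e$ halts from every configuration, that is, from every state and every content of the two-sided infinite tape.*

By compactness, the halting time is then bounded over all configurations.

## 3. The stationarity problem

***Definition 3.1.*** *Model (1.1)–(1.2) is called* stable *if it has a stationary distribution $\pi$ with a finite moment of some positive order and, for some $\rho<1$ and every starting point, the total variation distance between the law of $X_n$ and $\pi$ is $O(\rho^n)$.*

*For $c>0$, it is called* $c$-explosive *if, from every starting point,*

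$$P\Big(\liminf_{n\to\infty}n^{-1}\log|X_n|\ge c\Big)>0.$$

*An algorithm* $c$-separates *a class of models with rational coefficients if it terminates on each of them, answers "yes" on the stable ones and answers "no" on the $c$-explosive ones.*

A $c$-explosive model has no stationary distribution, since a stationary sequence tends to infinity with probability zero. A separating algorithm may answer arbitrarily on models of neither type, so it never has to recognize a borderline case.

**Theorem 3.2.** *Let $f$ be non-Gaussian. Then there are integers $d,K$, a constant $c>0$ and rational $d\times d$ matrices $A_k^0,A_k^1$ such that the models with*

$$C=I_d,\qquad A_k=A_k^0+\alpha A_k^1\quad(k=1,\dots,K),\qquad\alpha\in[0,1],$$

*have the following properties.*

(i) *If $f$ is computable, no algorithm $c$-separates the models with rational $\alpha$.*

(ii) *There is a sequence $\alpha_1>\alpha_2>\cdots$ along which the model is alternately stable and $c$-explosive.*

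Now let $f$ be Gaussian. Then $(X_n)$ has the same law as the solution of

$$X_n=M_nX_{n-1}+Q_n,\qquad M_n=\sum_{k=1}^K\eta_{k,n}A_k, \tag{3.1}$$

where the $\eta_{k,n}$ are standard normal, the $Q_n$ are $N(0,C)$ and all are independent (see [15, 18]). Let $\gamma$ be the top Lyapunov exponent of $(M_n)$.

**Theorem 3.3.** *There is an algorithm which, given rational $A_1,\dots,A_K$ of any dimension, either reports that $\gamma=-\infty$ or computes $\gamma$ to any prescribed accuracy. If $f$ is Gaussian, then for every $c>0$ some algorithm $c$-separates the class of all models with rational coefficients.*

The two theorems immediately give the following.

**Corollary 3.4.** *Let $f$ be computable. The class of models with rational coefficients can be $c$-separated for every $c>0$ if and only if $f$ is Gaussian. For every other $f$, each of the following properties is undecidable in some fixed dimension:*

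(a) *existence of a strictly stationary solution;*

(b) *geometric ergodicity;*

(c) *existence of a stationary solution with a finite moment of some positive order.*

***Remark 3.5.*** (i) Covariance stationarity is determined by the spectral radius of $\sum_kA_k\otimes A_k$ [5] and is therefore decidable. In contrast, Theorem 3.2(ii) shows that the region of strict stationarity can meet a line in infinitely many components. It is thus not definable in any o-minimal structure. In particular, it cannot be described by finitely many inequalities built from polynomials, exponentials and logarithms [23].

(ii) The numbers $d$ and $K$ are very large and the matrices are sparse. Our results do not cover the BEKK(1,1) model with a single ARCH matrix or the continuous-time model of [21]. Nor does Theorem 3.3 claim that the equality $\gamma=0$ can be decided.

## 4. A family of piecewise linear maps

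For integer matrices $W_1,W_2,W_3^0,W_3^1$ of compatible sizes and $\theta\in[0,1]$, put $W_3=W_3^0+\theta W_3^1$ and

$$F_\theta(w)=W_3\big(W_2(W_1w^+)^+\big)^+.$$

The map $F_\theta$ is continuous and positively homogeneous.

**Proposition 4.1.** *There are such matrices, with $W_3^1$ entrywise non-negative and $F_\theta$ mapping a space $\mathbb R^m$ to itself, and there is a computable sequence of non-empty open intervals $J_e\subset(0,1/10)$ with rational endpoints and $\sup J_e\to0$, such that the following holds for every $\theta\in J_e$.*

(i) *If $e\in\mathcal R$, some iterate of $F_\theta$ vanishes identically.*

(ii) *If $e\in\mathcal A$, there are an open cone $\mathcal U$, a non-empty finite union of open rays $\mathcal O\subset\mathcal U$ and $p\in\mathbb N$ such that*

$$F_\theta(\mathcal U)\subset\mathcal U,\qquad F_\theta(\mathcal O)\subset\mathcal O,\qquad F_\theta^p(\mathcal U)\subset\mathcal O,\qquad \|F_\theta(w)\|\ge\|w\|\quad(w\in\mathcal U).$$

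Both alternatives tolerate noise. In (i) the initial point is arbitrary, and in (ii) small errors are removed after $p$ steps.

## 5. Construction and properties of the ARCH process

In this section $f$ is non-Gaussian and $r$ is as in Lemma 2.2(iii).

### 5.1. Gates

Let $\mathcal P$ be a finite set, whose elements we call *particles*. For $z\in\mathbb R^{\mathcal P}$, the *height* of particle $i$ is $y_i=\frac12\log(1+z_i^2)$.

A *gate* for $i$ consists of a set $\Gamma\subset\mathcal P$ containing $i$ and non-zero vectors $u_j\in\mathbb R^r$, $j\in\Gamma$, with $|u_i|=1$. Let $b=(z_ju_j)_{j\in\Gamma}\in\mathbb R^{r|\Gamma|}$, and let $\bar u$ be the vector with $u_i$ in position $i$ and zeros elsewhere. The gate returns

$$z_i'=\bar u^*(I+bb^*)^{1/2}\xi .$$

Since $\bar u^*b=z_i$, we have $z_i'=g^*\xi$ with

$$g=\bar u+\frac{\sqrt{1+|b|^2}-1}{|b|^2}\,z_ib,\qquad |g|^2=1+z_i^2. \tag{5.1}$$

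Consequently,

$$y_i'-y_i=\tfrac12\log\big(\mathrm e^{-2y_i}+\zeta^2\big),\qquad \zeta=g^*\xi/|g|. \tag{5.2}$$

If $y_i$ is large and $j$ is by far the highest particle in $\Gamma$, then $i$ moves by about $\phi(u_j)$ on average. A gate is *plain* if $\Gamma=\{i\}$ and $u_i$ is the first basis vector, so that $z_i'=(1+z_i^2)^{1/2}\xi_1$.

A *layer* consists of one gate for each particle, all applied to the same $z$ with independent noise. A *round* is a fixed sequence of $L$ layers. Its last layer will be plain, but with $z_i$ replaced by $az_i$ for some rational $a>0$. Repeating the round gives a Markov chain $(z(n))$ with heights $y(n)$.

A round defines an ARCH model as follows. Let $X$ consist of one block $X^{l,i}$ for each layer $l\in\mathbb Z/L\mathbb Z$ and each particle $i$, and put $Z^l=(\bar u_{l,i}^*X^{l,i})_{i\in\mathcal P}$. Let $A_{l,i}X$ be the vector which vanishes outside block $(l,i)$ and in that block equals the vector $b$ of gate $(l,i)$, evaluated at $z=Z^{l-1}$.

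With these matrices and $C=I$, the matrix $\Sigma_n$ is block diagonal with blocks $I+bb^*$. Hence each of the $L$ sequences $(Z_n^{n+j})_{n\ge0}$, $j\in\mathbb Z/L\mathbb Z$, passes through the layers in cyclic order. Given $X_0$, these sequences are independent.

### 5.2. Choice of the gates

The particles form three *banks* $\mathcal B_k$, $k\in\mathbb Z/3\mathbb Z$. Bank $k$ consists of a *cap* $\mathsf c_k$, a *reference* $\mathsf o_k$ and a set $\mathcal D_k$ of *data particles*. The set $\mathcal D_k$ indexes the columns of $W_k$ and the rows of $W_{k-1}$. Write

$$Y_k=\max_{i\in\mathcal B_k}y_i,\qquad h=\max_kY_k,\qquad w^k=(y_j-y_{\mathsf o_k})_{j\in\mathcal D_k}.$$

Bank $k$ *leads* if $Y_k=h$.

Let $G$ be a large integer, depending only on the matrices of Proposition 4.1. Put $\lambda_1=\lambda_2=G^2$ and $\lambda_3=-G^5$. The *target speeds* while bank $k$ leads are as follows.

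| Particles | Target speed |
|---|---|
| $\mathsf c_k,\ \mathsf o_k$ | $\lambda_k$ |
| $\mathcal D_k$ | $\lambda_k-10$ |
| $\mathsf c_{k+1}$ | $\lambda_k^++3$ |
| the rest of $\mathcal B_{k+1}$ | $\lambda_k^++2$ |
| $\mathcal B_{k-1}$ | $-G^6$ |

Thus the leading bank is chased by the next one, while the previous one is pushed down to zero.

The range of $\phi$ on the unit sphere of $\mathbb R^r$ is a non-degenerate interval, and the values at rational unit vectors are dense in it. Fix an interior point $\phi_*$. For sufficiently small $\omega>0$, the following choices are possible.

*The clock layer.* For each target speed $v$, fix a rational unit vector whose $\phi$-value is within $\omega/200$ of $\phi_*+\omega v$. The clock gate of $i$ has $\Gamma=\mathcal P$. To every particle of bank $k$ it assigns the vector belonging to the target speed of $i$ while bank $k$ leads.

*The switch layers.* Fix rational unit vectors $u^0,\dots,u^3$ such that $\kappa_k=(\phi(u^k)-\phi(u^0))/\omega$ is within one percent of $100G^{-2}$ for $k=1,2$, and within one percent of $G^4$ for $k=3$.

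For $j\in\mathcal D_k$ and $i\in\mathcal B_{k+1}$, a *switch* from $j$ to $i$ is the gate for $i$ with $\Gamma=\{j,\mathsf o_k\}\cup\mathcal B_{k+1}$ which assigns $u^k$ to $j$ and $u^0$ to all other particles. A *tuned switch* is a switch with $k=3$ in which $u^3$ is replaced by $u(\alpha)=(1-\alpha)u^0+\alpha u^3$. This vector is never zero, since $\phi(u^3)\ne\phi(-u^0)$. The function

$$\theta(\alpha)=\frac{\phi(u(\alpha))-\phi(u^0)}{\phi(u^3)-\phi(u^0)} \tag{5.3}$$

is continuous, with $\theta(0)=0$ and $\theta(1)=1$. We only consider $\alpha$ with $\theta=\theta(\alpha)\in[0,1/10]$.

Let the integer $\mu\ge1$ bound the absolute values of all entries of $W_1,W_2,W_3$, for all $\theta\in[0,1]$. For $j\in\mathcal D_k$ put

$$M_{\mathsf c_{k+1},j}=2\mu,\qquad M_{\mathsf o_{k+1},j}=\mu,\qquad M_{ij}=\mu+(W_k)_{ij}\quad(i\in\mathcal D_{k+1}).$$

We use $M_{ij}$ switches from $j$ to $i$. For $k=3$ and $i\in\mathcal D_1$, this means $\mu+(W_3^0)_{ij}$ ordinary and $(W_3^1)_{ij}$ tuned switches. The switches are arranged in $n_1$ layers. Empty places are filled with the gate $\Gamma=\{i\}$, $u_i=u^0$.

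The round consists of the clock layer and the switch layers, each preceded by $R$ plain layers, followed by the final plain layer with the factor $a$. Let $n_0$ be the total number of plain layers, and let $m(z)=E_z(y(1)-y(0))$. For a non-plain gate $\mathfrak g$, let $p_j^{\mathfrak g}(z)$ be the probability that $j$ is the highest member of its set $\Gamma_{\mathfrak g}$ when the gate is applied. Define $\mathrm{err}_i(z)$ by

$$m_i(z)=\log a+n_0\phi_0+\sum_{\mathfrak g}\sum_{j\in\Gamma_{\mathfrak g}}p_j^{\mathfrak g}(z)\,\phi(u_j^{\mathfrak g})+\omega\,\mathrm{err}_i(z), \tag{5.4}$$

where $\mathfrak g$ runs over the non-plain gates of $i$.

**Lemma 5.1.** *One can choose $R$, independently of $a$ and $\alpha$, such that for some $H<\infty$ we have $|\mathrm{err}_i(z)|\le0.01$ whenever $y_i\ge H$. Moreover:*

(i) *$p_j^{\mathfrak g}(z)\to0$ as $\max_{j'\in\Gamma_{\mathfrak g}}y_{j'}-y_j\to\infty$;*

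(ii) *$\mathrm{err}_i(z)\to0$ if $y_i\to\infty$ and, for each gate $\mathfrak g$ of $i$, the lead of the highest member of $\Gamma_{\mathfrak g}$ over the other members tends to infinity.*

Fix such an $R$, and choose $a$ with

$$|\log a+n_0\phi_0+n_1\phi(u^0)+\phi_*|\le\omega/200 .$$

This completes the construction. The coefficient matrices are rational affine functions of $\alpha$, since $u(\alpha)$ enters the vectors $b$ but none of the vectors $\bar u$.

Adding the constant terms of (5.4) to the clock term and dividing by $\omega$ gives speeds $v_i(k)$ within $0.01$ of the target speeds. Equal targets give exactly equal speeds. In particular, $S_k=v_{\mathsf o_k}(k)-v_j(k)$ is the same for all $j\in\mathcal D_k$, and $|S_k-10|\le0.02$. Put $\Lambda_k=\kappa_k/S_k$ and $\Lambda=\Lambda_1\Lambda_2\Lambda_3$. Then $9\le\Lambda\le11$.

### 5.3. Fluid limits

Consider the martingale $y(n)-y(0)-\sum_{l<n}m(z(l))$ and the corresponding martingale for the truncated heights $\max(y_i,H)$. Call a path *$(s,\delta)$-typical* if both are bounded in norm by $\delta s$ for all $n\le s/\delta$. A *fluid limit* is a locally uniform limit of rescaled paths

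$$t\mapsto s^{-1}y(\lfloor st/\omega\rfloor)$$

along a sequence of $(s,\delta)$-typical paths with $s\to\infty$ and $\delta\to0$. We use the symbols $y,Y_k,h,w^k$ for fluid limits as well.

**Proposition 5.2.** (i) *Fluid limits have a common Lipschitz constant and form a closed set under locally uniform convergence. Given $T,\eta>0$, there is $c'>0$ such that, for large $s$ and every starting point with $h\le2s$, the rescaled path is within $\eta$ of a fluid limit on $[0,T]$ with probability at least $1-\mathrm e^{-c's}$.*

(ii) *Let $y$ be a fluid limit. For almost every $t$ with $h(t)>0$, there is a probability vector $(p_1,p_2,p_3)$, supported on the leading banks, such that for every $k$ and every $i\in\mathcal B_{k+1}$ with $y_i(t)>0$,*

$$\dot y_i=\sum_lp_lv_i(l)+\kappa_k\sum_{j\in\mathcal D_k}M_{ij}\chi_{ij}+\mathrm{err}_i. \tag{5.5}$$

*Here $\chi_{ij}\in[0,1]$ equals $1$ if $y_j>\max(y_{\mathsf o_k},Y_{k+1})$ and equals $0$ if $y_j<\max(y_{\mathsf o_k},Y_{k+1})$. Moreover, $|\mathrm{err}_i|\le0.01$, and $\mathrm{err}_i=0$ if $\mathcal P$ and each of the sets $\{j,\mathsf o_k\}\cup\mathcal B_{k+1}$ have a unique highest particle.*

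(iii) *While bank $k$ is the only leading bank, all heights in $\mathcal B_{k+1}$ are strictly increasing.*

### 5.4. The cycle of the three banks

Call a time *$k$-regular* if $Y_k=Y_{k-1}>0=Y_{k+1}$. Call it *proper* if, in addition, $\mathsf c_k$ is strictly higher than the rest of $\mathcal B_k$ and $y_{\mathsf o_k}\ge h/2$. Below, $C_0\ge4$ is a constant that does not depend on $\alpha$ or on the fluid limit.

**Lemma 5.3.** (i) *If $t$ is $k$-regular, then bank $k$ is the only leading bank on an interval $(t,t+\tau)$, where $t+\tau$ is $(k+1)$-regular and $h(t)/(4G^5)\le\tau\le h(t)$.*

(ii) *If $h(t)>0$, then by time $t+C_0h(t)$ either $h$ has reached zero or a $1$-regular time has occurred.*

The next lemma says that one cycle applies $F_\theta$ exactly to the data of the first bank. From now on we write $w=w^1$.

**Lemma 5.4.** *Let $t<t'$ be successive $1$-regular times, with values $h,w$ and $h',w'$. Then $t'-t\le C_0h$, and the maximal height stays in $[h/C_0,C_0h]$ on $[t,t']$. The time $t'$ is proper, and at that time $\mathsf c_1$ exceeds the rest of $\mathcal B_1$ by at least $h'/C_0$. If $t$ is proper, then*

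$$w'=\Lambda F_\theta(w),\qquad h'\le h/2+C_0\|w\|. \tag{5.6}$$

**Proposition 5.5.** *Let $\theta(\alpha)\in J_e$.*

(i) *If $e\in\mathcal R$, there is $T$ such that every fluid limit vanishes for $t\ge Th(0)$.*

(ii) *Let $e\in\mathcal A$ and $c_1=1/(6C_0^3)$. There are $T>0$, $\eta\in(0,1/2)$ and a non-empty compact set $\mathcal K\subset\{h=1\}$ such that every fluid limit starting within $\eta$ of $\mathcal K$ satisfies $h(t)\ge c_1(1+t)$ on $[0,T]$ and visits $\bigcup_{\rho\ge2}\rho\mathcal K$ by time $T$.*

## 6. Proofs and auxiliary results

We prove the results of Sections 2, 4 and 5 first, and then deduce those of Section 3.

### 6.1. Proofs for Section 2

**Proof of Lemma 2.2.** For a unit vector $u\in\mathbb R^r$, the variable $u^*\xi$ has variance one and a density bounded by $\sqrt r\sup f$. This gives the moment bounds and uniform integrability of $\log|u^*\xi|$, hence (i). It also gives explicit bounds for the error made by truncating the logarithm. The truncated function is bounded and Lipschitz, so its expectation can be approximated by sums over a rational grid. This proves (ii).

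For (iii), suppose that $\phi=\phi_0$ in all dimensions. Let $\zeta$ be $\xi_1$ or $(\xi_1+\xi_2)/\sqrt2$, and let $Z,Z'$ be standard normal variables, independent of each other and of $\xi$. For $t>0$,

$$E\log\big|\zeta+tn^{-1/2}(\xi_3+\dots+\xi_{n+2})\big|=\phi_0+\tfrac12\log(1+t^2).$$

The variables inside the logarithm have densities and variances bounded uniformly in $n$. By the central limit theorem, $E\log|\zeta+tZ|=\phi_0+\frac12\log(1+t^2)$. Letting $t\to\infty$ shows that $\phi_0=E\log|Z|$. Hence $E\log|\zeta+tZ|=E\log|Z'+tZ|$.

We now use Frullani's formula $\log|x/x'|=\int_0^\infty(\cos sx'-\cos sx)\,\mathrm ds/s$, whose truncated integrals are bounded in absolute value by $2|\log|x/x'||$. Dominated convergence gives

$$\int_0^\infty\big(E\cos s\zeta-\mathrm e^{-s^2/2}\big)\mathrm e^{-t^2s^2/2}\,\frac{\mathrm ds}s=0\qquad\text{for all }t>0.$$

By uniqueness of Laplace transforms, $E\cos s\zeta=\mathrm e^{-s^2/2}$. For the characteristic function $\hat f$, the two choices of $\zeta$ yield $\Re\hat f(s)=\mathrm e^{-s^2/2}$ and $\Re(\hat f(s)^2)=\mathrm e^{-s^2}$. Thus $\Im\hat f=0$ and $f$ is Gaussian. As $\phi$ is constant for $r=1$, a dimension in which it is non-constant is at least $2$. □

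### 6.2. Proofs for Section 4

**Proof of Proposition 4.1.** *Step 1: a process that either halts or cycles.* For given $e$ we define a process $\Phi_e$. Its configuration consists of:

- a configuration of $\mathsf M_e$;
- a configuration of $\mathsf T_e$, whose tape may also contain an extra letter "?";
- a stored state $q_0$ of $\mathsf T_e$;
- two stacks $P,P'$, whose letters are pairs of tape letters of $\mathsf T_e$.

Each tape is held in two stacks, so there are six infinite stacks in all. Each has a designated blank letter, which is "?" for the tape of $\mathsf T_e$. One *move* is defined as follows.

If $\mathsf M_e$ is in its accepting state, the process *restarts*. The two tapes are blanked, $\mathsf M_e$ enters its initial state and $\mathsf T_e$ enters $q_0$. The stack $P$ is replaced by $P'$, and $P'$ is blanked.

Otherwise $\mathsf M_e$ makes one step, or idles if it has rejected. A letter $(x,x')$ is popped from $P$, and $(x',x)$ is pushed onto $P'$. If $\mathsf T_e$ scans "?", this letter is replaced by $x$. Then $\mathsf T_e$ makes one step. If $\mathsf T_e$ halts, so does $\Phi_e$.

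Let $e\in\mathcal R$. From any configuration there is at most one restart, because after it $\mathsf M_e$ performs its true computation. Before and after the restart, $\mathsf T_e$ performs a genuine run on some tape, since each "?" is replaced on the first visit. By Theorem 2.3, $\Phi_e$ halts within a number of moves that does not depend on the configuration.

Let $e\in\mathcal A$, with acceptance after $n$ steps. Take an infinite run of $\mathsf T_e$. Let $q_0$ be its initial state and $x_1,\dots,x_n$ the first $n$ letters it scans. Consider the configuration just after a restart in which $P$ holds

$$(x_1,x_n)(x_2,x_{n-1})\cdots(x_n,x_1),$$

followed by blanks. After $n$ moves, $P'$ holds this same word, and the next move restores the configuration. So $\Phi_e$ has a periodic run.

Call a finite run *erasing* if every stack at its end was obtained, by pushing, popping and reassigning stacks, from a blank stack inserted during the run. Two periods of the above run are erasing.

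*Step 2: one machine for all $e$.* We use a machine $\mathsf U$ with finitely many states and finitely many binary stacks, together with an external clock that *ticks* at certain steps. A step depends on the state, on the top symbols and on whether the clock ticks. In one step, $\mathsf U$ either halts, or changes its state and replaces each stack by the blank sequence $00\cdots$ or by one of the old stacks, possibly with one symbol pushed or popped.

Six stacks hold those of $\Phi_e$, coded in blocks of fixed length with the zero block as blank. A seventh holds the finite part of the configuration of $\Phi_e$. Unused codes are read as a fixed default. A counting stack receives a $1$ every $c_2$ steps, starting right after a tick. At each tick, its content becomes the input of a fixed program, and the counting stack and all work stacks are blanked.

If ticks are $n_e=c_22^k(2e+1)$ steps apart, the input is $2^k(2e+1)$ in unary. By repeated halving the program finds $e$ in linear time, hence within $(c_2-1)2^k(2e+1)$ steps if the constant $c_2$ is large. It then computes the tables of $\mathsf M_e$ and $\mathsf T_e$ and performs one move of $\Phi_e$, rewriting the seventh stack from blank. It halts if $\Phi_e$ does, and otherwise waits. The time for this second part is bounded by a computable function of $e$. We choose $k=k(e)$ computably so that $2^k$ exceeds this bound.

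Suppose that the first tick occurs within $n_e$ steps and that later ticks are $n_e$ steps apart. From the second tick on, $\mathsf U$ performs one move of $\Phi_e$ per period, whatever its initial configuration was. So for $e\in\mathcal R$ it halts within a bounded time. For $e\in\mathcal A$ it has a periodic run in which, for some $p$, any $p$ consecutive steps are erasing and contain a tick.

*Step 3: real coordinates.* Code a stack $x_1x_2\cdots$ by $x=\sum_n(2x_n+1)5^{-n}\in[1/4,3/4]$. Pushing or popping the symbol $\iota\in\{0,1\}$, and blanking, become the affine maps

$$x\mapsto(2\iota+1+x)/5,\qquad x\mapsto5x-2\iota-1,\qquad x\mapsto1/4.$$

Code the state $q\in\{1,\dots,Q\}$ by $q/(Q+1)$. Add a *timer* coordinate $\sigma$ and a *life* coordinate $\ell$. We use the following outer and inner intervals.

| Coordinate | Outer interval | Inner interval |
|---|---|---|
| stack with top $\iota$ | $[\frac{2\iota+1}5,\frac{2\iota+2}5]$ | outer one shortened by $\frac1{50}$ at each end |
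| state $q$ | centre $\frac q{Q+1}$, radius $\frac1{4(Q+1)}$ | same centre, half the radius |
| timer, no tick | $[0,\frac1{10}]$ | $[0,\frac1{12}]$ |
| timer, tick | $[\frac15,1]$ | $[\frac14,\frac34]$ |
| life | $[\frac12,1]$ | $[\frac58,\frac78]$ |

Each non-halting combination $\beta$ of state, top symbols and tick determines an outer box $O_\beta$ and an inner box $I_\beta$. The outer boxes are disjoint. Each $I_\beta$ has positive distance from the non-negative points outside $O_\beta$.

Let $f_\beta$ be the affine map which performs the step of $\mathsf U$ on the state and the stacks, and which sends $\sigma$ to $8\sigma$ if there is no tick and to $0$ if there is one. On $O_\beta$ its components take values in $[0,1]$.

Introduce a homogenizing coordinate and write $w=(w_0,v)\ge0$. Let $L_{\beta,j}$ be the linear form with $L_{\beta,j}(w)=w_0f_{\beta,j}(v/w_0)$, and let $L_{\beta,0}(w)=w_0$. For a box $B=\prod_j[\underline b_j,\overline b_j]$ let

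$$D_B(w)=\sum_j\big((\underline b_jw_0-v_j)^++(v_j-\overline b_jw_0)^+\big),$$

which is the $\ell^1$-distance from $v$ to $w_0B$. For a large integer $\Theta$, define

$$F_j(w)=\sum_\beta\big(L_{\beta,j}(w)-\Theta D_{O_\beta}(w)\big)^+\quad(j\ne\ell),\qquad F_\ell(w)=\sum_\beta\big(\tfrac34w_0-\Theta D_{I_\beta}(w)\big)^+.$$

Then add $\theta F_0(w)$ to the timer coordinate. Composed with $w\mapsto w^+$, this map has the form required in Section 4, but with rational matrices. Clearing denominators multiplies it by a positive integer, which does not affect the assertions, so we ignore this factor.

We have $L_{\beta,j}\le w_0+8D_{O_\beta}$. For large $\Theta$ this gives the following three facts.

(a) If $w_0>0$ and $v/w_0\in O_\beta$, only the terms with index $\beta$ contribute. So $w_0$ is preserved and $v/w_0$ is updated by $f_\beta$, with $\theta$ added to the timer. If $v/w_0\in I_\beta$, the new life is $\frac34w_0$.

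(b) In all other cases the new life is zero.

(c) If the life coordinate of $w$ is zero, then $F_\theta(w)=0$.

Put

$$J_e=\big\{\theta:\ 0.4<\theta(8^{n_e}-1)/7<0.5\big\},$$

and let $\theta\in J_e$. As long as an orbit stays in case (a), the first tick occurs within $n_e$ steps. After a tick, the timer takes the values $\theta(8^j-1)/7$ for $j=1,\dots,n_e$. The last of these lies in $(0.4,0.5)$ and the others lie in $(0,1/16)$. So later ticks are exactly $n_e$ steps apart.

Decode an arbitrary $x\in[0,1]$ recursively. If $x$ lies in the outer interval of $\iota$, its decoding is $\iota$ followed by the decoding of $5x-2\iota-1$. Otherwise its decoding is the blank sequence. In case (a), decoding commutes with the stack operations. An orbit which stays in case (a) therefore decodes to a run of $\mathsf U$. For $e\in\mathcal R$ such runs have bounded length, and (b) and (c) yield (i).

For $e\in\mathcal A$, the periodic run of Step 2 gives a periodic orbit in the interiors of the inner boxes. Let $\mathcal O$ be the union of the rays through its points. Let $\mathcal U$ be the set of $w$ which, for $p$ steps, follow the itinerary of a point of $\mathcal O$ through the interiors of the cones over the inner boxes. This is an open cone.

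Along $p$ steps of such an itinerary, the composition of the affine maps is constant: the stacks are erased, the timer is reset, and the state and the life are set to constants. Hence $F_\theta^p(\mathcal U)\subset\mathcal O$ and $F_\theta(\mathcal U)\subset\mathcal U$. Finally, $\|w\|=w_0$ on $\mathcal U$, and $w_0$ is preserved. □

### 6.3. Proofs for Section 5

By (5.2), the displacement of a particle in one layer lies between $\log|\zeta|$ and $\frac12\log(1+\zeta^2)$, up to a bounded term in the last layer. By Lemma 2.2(i), there is $\delta_0>0$ with

$$\sup_zE_z\exp\big(\delta_0\|y(1)-y(0)\|\big)<\infty, \tag{6.1}$$

and the same holds for any part of a round.

**Proof of Lemma 5.1.** By (6.1), a particle which is high at the start of a round remains high throughout it with high probability. Since $|b|\ge|z_i|$, formula (5.1) shows that $\phi(g)-\phi(b)\to0$ uniformly as $|z_i|\to\infty$. By (5.2), the mean displacement of $i$ in a layer is therefore $E\phi(b)+o(1)$ as its initial height tends to infinity, with $\log a$ added in the last layer. For a plain gate, $\phi(b)=\phi_0$.

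For any other gate, $\phi(b)$ is arbitrarily close to $\phi(u_j)$ if $\log|z_j|$ exceeds all other $\log|z_{j'}|$, $j'\in\Gamma$, by a sufficiently large $\Delta$. This is uniform in $\alpha$, because $u(\alpha)$ stays in a compact set not containing zero. Together with (6.1), these observations give (i) and (ii).

Since $\phi$ is bounded, it remains to show that the two largest of the numbers $\log|z_j|$, $j\in\Gamma$, are unlikely to be within $\Delta$ of each other when the gate is applied. If they are, both are at least $\log|z_i|-\Delta$. As the initial height of $i$ tends to infinity, both particles were then high throughout the preceding $R$ plain layers, outside an event of vanishing probability. During those layers each of the two logarithms changed by a sum of $R$ independent copies of $\log|\xi_1|$, up to $o(1)$.

These sums are independent for different particles, and independent of the earlier state. By the central limit theorem, the probability that the difference of two of them falls in an interval of length $2\Delta+2$ tends to zero as $R\to\infty$, uniformly in the interval. We sum over all pairs and choose first $\Delta$, then $R$, and then $H$. □

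**Proof of Proposition 5.2.** (i) The function $m$ is bounded, so rescaled typical paths are uniformly Lipschitz up to an error of order $\delta+1/s$. Closedness follows by a diagonal argument. By the Arzelà–Ascoli theorem and an argument by contradiction, there is $\delta>0$ such that, for large $s$, every $(s,\delta)$-typical path with $h(0)\le2s$ is within $\eta$ of a fluid limit on $[0,T]$ after rescaling. By (6.1) and the exponential maximal inequality for martingales, a path fails to be $(s,\delta)$-typical with probability exponentially small in $s$, uniformly in the starting point.

(ii) The increments of a rescaled typical path equal the time integrals of $m/\omega$, up to a vanishing error. Insert (5.4). The terms $p_j^{\mathfrak g}$ and $\mathrm{err}_i$ are bounded functions of time, so they have weak-$*$ limits along a subsequence.

A strict inequality between coordinates of the fluid limit holds on an open set of times. There it corresponds to a diverging difference along the approximating paths. The same applies to the condition $y_i>0$. Hence Lemma 5.1 passes to the limit and gives (5.5). The vector $(p_l)$ is the same for all particles, because all clock gates are applied to the same $z$ and have $\Gamma=\mathcal P$.

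(iii) Consider a compact interval on which only bank $k$ leads, and let $i\in\mathcal B_{k+1}$. Along the approximating paths, $m_i\ge\omega$ whenever $y_i\ge H$. The mean increment of $\max(y_i,H)$ is then also at least $\omega$. If $y_i<H$, this mean increment is at least $E(\log|\xi_1|-H)^+>0$, because the last layer gives $|z_i'|\ge|\xi_1|$. So $\max(y_i,H)$ has a drift bounded below by a positive constant, and typicality yields the claim. □

In the next two proofs, $O(\cdot)$ and $\asymp$ refer to $G\to\infty$, with constants depending only on the matrices of Proposition 4.1. The switch term in (5.5) is non-negative. It is $O(G^{-2})$ for $k=1,2$ and $O(G^4)$ for $k=3$. For large $G$, all contributions to (5.5) other than $-G^6p_l$ therefore add up to at most $\bar v=2G^5$ in absolute value. Almost everywhere, $\dot Y_k$ equals the derivative of any particle attaining the maximum $Y_k$.

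**Proof of Lemma 5.3.** We first show that, almost everywhere,

$$\dot Y_{k+1}-\dot Y_k\ge1\quad\text{if }Y_k,Y_{k+1}>0\text{ and bank }k-1\text{ does not lead}. \tag{6.2}$$

If bank $k$ leads, then $Y_k>Y_{k-1}$ and the switches acting on it are off. Thus

$$\dot Y_k\le p_k\lambda_k-p_{k+1}G^6+0.1,\qquad \dot Y_{k+1}\ge p_k(\lambda_k^++2)+p_{k+1}(\lambda_{k+1}-10)-0.1,$$

with $p_k+p_{k+1}=1$. If it does not lead, then $p_{k+1}=1$, so $\dot Y_k\le\bar v-G^6$ and $\dot Y_{k+1}\ge-\bar v$. Both cases give (6.2).

Now suppose that $Y_k=h>0=Y_{k+1}$ at time $t$. By (6.2) applied to the pair $(k-1,k)$, bank $k$ alone leads immediately afterwards. While it does so, $Y_{k+1}$ is positive by Proposition 5.2(iii), and the gap $Y_k-Y_{k+1}$ closes at a rate between $1$ and $2\bar v$. Meanwhile $Y_{k-1}$ falls at rate at least $G^6-\bar v>2\bar v$ until it reaches zero, where it stays. So the gap closes after a time $\tau\in[h/(2\bar v),h]$, and by then $Y_{k-1}=0$. This proves (i).

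Similarly, if $Y_k=h>Y_{k+1}$ and $Y_{k-1}=0$, a $(k+1)$-regular time occurs within time $h$. Every state with $h>0$ and some $Y_l=0$ is of one of these two types. Finally, as long as all three $Y_k$ are positive,

$$\dot Y_1+\dot Y_2+\dot Y_3\le3\bar v-G^6<0 .$$

Hence one of them reaches zero within a time proportional to $h(t)$, and (ii) follows from (i). □

**Proof of Lemma 5.4.** The cycle consists of three phases, and in phase $k$ only bank $k$ leads. Let $\tau_k$ be the length of this phase and $h_k$ the maximal height at its start. In this proof, $w^k$ denotes the data of bank $k$ at that start. All particles of $\mathcal B_{k+1}$ begin phase $k$ at zero and are positive afterwards, so they obey (5.5) throughout the phase.

*Rough bounds in phases 1 and 2.* For $k=1,2$, we have $\dot Y_k\in[G^2-10.1,G^2+0.1]$. The speed of $\mathsf c_{k+1}$ is within $0.1$ of $G^2+3$, and the speeds of the rest of $\mathcal B_{k+1}$ are within $0.1$ of $G^2+2$. Hence

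$$h_k/14\le\tau_k\le h_k/2,\qquad h_{k+1}\asymp G^2h_k,\qquad\|w^{k+1}\|\le h_k, \tag{6.3}$$

and phase $k+1$ starts at a proper time.

*Exact description of a phase.* Suppose that phase $k$ starts at a proper time, which we call $0$. If $k=3$, suppose also that $\|w^3\|=O(G^{-6}h_3)$. We claim that

$$y_i(\tau_k)=v_i(k)\tau_k+\Lambda_k\sum_{j\in\mathcal D_k}M_{ij}(w_j^k)^+,\qquad i\in\mathcal B_{k+1}. \tag{6.4}$$

As long as $\mathsf c_k$ is the unique highest particle, every particle of $\mathcal B_k$ with positive height has exactly the speed $v_i(k)$. None is faster than $\mathsf c_k$, so $\mathsf c_k$ remains the unique highest particle during the whole phase. Each data particle of positive height falls relative to $\mathsf o_k$ at exactly the rate $S_k$, as long as $\mathsf o_k$ has positive height.

Let $t_*=\max_j(w_j^k)^+/S_k$. Up to time $t_*$ we have $y_{\mathsf o_k}>Y_{k+1}$. Indeed, the initial gap is at least $h_k/2$. For $k=1,2$, we have $t_*\le h_k/19$ and the gap closes at rate at most $3.2$. For $k=3$, we have $t_*=O(G^{-6}h_3)$ and the gap closes at rate at most $4G^5$.

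It follows that the switches from $j$ are on during $(0,(w_j^k)^+/S_k)$ and off afterwards. Up to $t_*$, the highest particle of $\{j,\mathsf o_k\}\cup\mathcal B_{k+1}$ is $j$ or $\mathsf o_k$, with a tie at one instant at most. So the error terms vanish almost everywhere on $(0,t_*)$.

Since $M_{ij}\le2\mu$, the cap $\mathsf c_{k+1}$ is strictly the highest particle of its bank on $(0,t_*]$. It remains so afterwards, when the switches are off and it is faster than the others. After $t_*$, the highest particle of each of the above sets is therefore $\mathsf o_k$ or $\mathsf c_{k+1}$, again with a tie at one instant at most. So the error terms vanish almost everywhere in the whole phase, and integrating (5.5) gives (6.4).

The reference and the data particles of $\mathcal B_{k+1}$ have the same speed $v_i(k)$. Subtracting in (6.4), we find that the new data of bank $k+1$ are

$$\Lambda_kW_k(w^k)^+. \tag{6.5}$$

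*The whole cycle.* Phase 2 always starts at a proper time. By (6.3) and (6.5), $h_3\asymp G^4h$ and $\|w^3\|=O(G^{-2}h)$. Thus (6.4) applies to phase 3 as well. Put $J=\mu\Lambda_3\sum_j(w_j^3)^+$. At time $t'$ we have

$$h'=y_{\mathsf c_1}=v_{\mathsf c_1}(3)\tau_3+2J,\qquad y_{\mathsf o_1}=v_{\mathsf o_1}(3)\tau_3+J,\qquad\|w'\|\le J,$$

where the two speeds are within $0.01$ of $3$ and $2$. So $t'$ is proper, and $\mathsf c_1$ exceeds the rest of its bank by at least $0.9\tau_3$.

In phase 3 the gap between the banks closes at a rate between $G^5$ and $4G^5$. Hence $\tau_3\asymp h/G$, and $h'\le h/2+2J$ for large $G$. We now fix $G$. The maximal height increases in phases 1 and 2 and decreases to $h'\ge\tau_3$ in phase 3, so all bounds involving $C_0$ in the first part of the lemma follow.

If $t$ is proper, (6.5) also applies to phase 1. This gives $w'=\Lambda F_\theta(w)$ and $2J\le C_0\|w\|$, which proves (5.6). □

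**Proof of Proposition 5.5.** (i) Let $h(0)>0$. By Lemmas 5.3 and 5.4, within a time proportional to $h(0)$ either $h$ reaches zero or a proper $1$-regular time occurs. In the latter case, (5.6) and Proposition 4.1(i) show that $w=0$ after a bounded number of further cycles. From then on, $h$ is at least halved in each cycle, and each cycle lasts at most $C_0h$. So $h$ reaches zero by a time $Th(0)$. Until then it is at most a constant multiple of $h(0)$.

This bound can be applied from any initial time. Applying it at times at which $h$ is positive but arbitrarily small shows that $h$ cannot leave zero.

(ii) Let $\mathcal K$ be the set of height vectors such that

$$Y_1=Y_3=1,\qquad Y_2=0,\qquad y_{\mathsf o_1}\ge\tfrac12,\qquad w\in\mathcal O,\qquad\|w\|\ge1/C_0,$$

and $\mathsf c_1$ exceeds the rest of $\mathcal B_1$ by at least $1/C_0$. This set is compact. It is non-empty, since we may take $y_{\mathsf o_1}=1/2$ and $\|w\|=1/4$.

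Suppose that, at a proper $1$-regular time,

$$w\in\mathcal U,\qquad h\le2C_0\|w\|. \tag{6.6}$$

Then (5.6) gives $w'\in\mathcal U$, $\|w'\|\ge9\|w\|$ and $h'\le C_0\|w'\|$. So (6.6) persists. After $p$ or more cycles we have $w\in\mathcal O$, and the height vector is a multiple of an element of $\mathcal K$. Note also that $\|w\|\le h$ always holds.

Consider a fluid limit starting in $\mathcal K$. Let $t_n$ be its successive $1$-regular times, with $t_0=0$, and let $w_n$ be the data at those times. On $[t_n,t_{n+1}]$, Lemma 5.4 gives $1+t\le3C_0^2\|w_n\|$ and $h(t)\ge\|w_n\|/C_0$. Therefore $h(t)\ge2c_1(1+t)$ for all $t$.

Next, take any sequence of fluid limits whose starting points approach $\mathcal K$. By Proposition 5.2(i), a subsequence converges locally uniformly to a fluid limit $y$ starting in $\mathcal K$. So, for each fixed $T$, its members eventually satisfy $h(t)\ge c_1(1+t)$ on $[0,T]$. By Lemmas 5.3 and 5.4, each of them has a proper $1$-regular time below a fixed bound $T_0$.

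Along a further subsequence these times converge. Their limit is a $1$-regular time of $y$, so at that time $y$ has $w\in\mathcal O$ and $h\le C_0\|w\|$. Since $\mathcal U$ is open, (6.6) eventually holds along the subsequence.

It follows that every fluid limit starting close enough to $\mathcal K$ satisfies (6.6), with $h\ge c_1$, at a proper $1$-regular time before $T_0$. A bounded number of further cycles takes it into $\rho\mathcal K$ with $\rho\ge2$. We choose $T$ to bound the total time, and then take $\eta$ small enough. □

### 6.4. Proofs for Section 3

**Proof of Theorem 3.2.** We use the model of Section 5. Because the last layer is plain, the chain $(z(n))$ has a strictly positive transition density, bounded below on compact sets. So it is irreducible and aperiodic, and compact sets are small.

*Stability if $e\in\mathcal R$ and $\theta(\alpha)\in J_e$.* Start from a point $z$ of maximal height $s$, and let $n(z)=\lfloor2Ts/\omega\rfloor$, with $T$ from Proposition 5.5(i). By Proposition 5.2(i), for large $s$ we have $h(n(z))\le s/2$ outside an event of probability $\mathrm e^{-c's}$. By (6.1) and Jensen's inequality, there is a constant $c_3$ such that

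$$E_z\mathrm e^{2\delta h(n)}\le\mathrm e^{2\delta s+c_3\delta n}\qquad(0<2\delta\le\delta_0). \tag{6.7}$$

Put $V=\mathrm e^{\delta h}$. For small $\delta$ and large $s$, the Cauchy–Schwarz inequality on the exceptional event gives

$$E_zV\big(z(n(z))\big)\le2\mathrm e^{\delta s/2}\le\lambda^{n(z)}V(z),\qquad\lambda=\mathrm e^{-\delta\omega/(8T)}.$$

This holds outside a compact set $D=\{h\le h_0\}$. On $D$ we take $n(z)=1$, and $E_zV(z(1))$ is bounded there. By the state-dependent drift criterion [16, Theorem 19.1.3], the chain has a stationary law $\pi_0$, and its $n$-step law from $z$ is within a constant times $V(z)\rho^n$ of $\pi_0$ in total variation, for some $\rho<1$.

Iterating the drift inequality also shows that the return time $\tau_D$ has a geometric tail, uniformly over starting points in $D$. We have

$$\int\mathrm e^{\delta'h}\,\mathrm d\pi_0=\int_DE_z\sum_{n<\tau_D}\mathrm e^{\delta'h(n)}\,\pi_0(\mathrm dz).$$

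By (6.7) and the Cauchy–Schwarz inequality, this is finite for small $\delta'>0$.

Now recall the $L$ independent sequences of Section 5.1. Within $L$ steps, each of them reaches the end of a round in a state with $EV<\infty$. So the law of $(Z_n^l)_l$ converges geometrically in total variation. Its limit is the product of the images of $\pi_0$ under the initial parts of a round. The vector $X_{n+1}$ is a function of $(Z_n^l)_l$ and $\varepsilon_{n+1}$, bounded in norm by a constant times $(1+\max_l|Z_n^l|)|\varepsilon_{n+1}|$. Hence the model is stable.

*Explosion if $e\in\mathcal A$ and $\theta(\alpha)\in J_e$.* Take $\mathcal K,\eta,T$ from Proposition 5.5(ii), and let $E_s$ be the set of $z$ for which $y/s$ is within $\eta/2$ of $\mathcal K$. Apply Proposition 5.2(i) with accuracy $\min(\eta,c_1)/2$. For large $s$ and any starting point in $E_s$, the following holds with probability at least $1-\mathrm e^{-c's}$: the chain enters some $E_{s'}$ with $s'\ge2s$, and up to and including the first such time,

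$$h(n)\ge\tfrac12c_1(s+\omega n). \tag{6.8}$$

By the strong Markov property, this happens indefinitely with probability at least $1-\sum_{k\ge0}\mathrm e^{-c'2^ks}$, which is positive for large $s$. On that event, let $n_k$ and $s_k$ be the successive entrance times and scales. Then (6.8) gives $s_{k+1}\ge\frac13c_1\omega(n_{k+1}-n_k)$, and hence $\omega n_k\le6s_k/c_1$. Using (6.8) again, we get $h(n)\ge c_1^2\omega n/12$ for all $n$.

The set $E_s$ has positive Lebesgue measure, so it is reached with positive probability from every point. By (6.1) and the Borel–Cantelli lemma, the heights change by $o(n)$ within the $n$th round, almost surely. Since $|X_n|\ge\|Z_n^l\|$, the model is $c$-explosive with $c=c_1^2\omega/(12L)$. This constant does not depend on $e$ or $\alpha$.

*Conclusion.* By (5.3) and the intermediate value theorem, $\{\alpha\in(0,1):\theta(\alpha)\in J_e\}$ is a non-empty open set. If $f$ is computable, Lemma 2.2(ii) allows us to find a rational point $\alpha(e)$ in it by a search. The model at $\alpha(e)$ is stable for $e\in\mathcal R$ and $c$-explosive for $e\in\mathcal A$. A $c$-separating algorithm would therefore separate $\mathcal R$ from $\mathcal A$, which is impossible. This proves (i).

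Since $\mathcal A$ and $\mathcal R$ are infinite and $\sup J_e\to0$, we can choose $\theta_1>\theta_2>\cdots$ in intervals $J_e$ whose indices lie alternately in $\mathcal R$ and $\mathcal A$. The points $\alpha_j=\min\{\alpha:\theta(\alpha)=\theta_j\}$ are strictly decreasing, which proves (ii). □

**Proof of Theorem 3.3.** By Tarski's decision procedure, we can find a basis with real algebraic entries in which all $A_k$ are block triangular and the family in each diagonal block is irreducible. The exponent $\gamma$ is the largest of the exponents of the diagonal blocks [11], and a zero block has exponent $-\infty$. So we may assume that $A_1,\dots,A_K$ are not all zero and have no common proper non-zero invariant subspace.

Their common kernel is then trivial. Hence $E|M_1x|^{\pm1/2}$ has a computable bound over unit vectors $x$. Writing $\Pi_n=M_n\cdots M_1$, we can therefore compute, by truncating the logarithm, the numbers

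$$a_n=E\log\max_{|x|=1}|\Pi_nx|,\qquad b_n=\min_{|x|=1}E\log|\Pi_nx| .$$

The sequence $(a_n)$ is subadditive with $a_n/n\to\gamma$, and $(b_n)$ is superadditive. Thus $b_n/n\le\beta\le\gamma\le a_n/n$, where $\beta=\lim b_n/n$. It suffices to show that $\beta=\gamma$, for which we follow the approach of Furstenberg and Kifer [8].

Let $x_n$ attain the minimum $b_n$, and average the laws of $\Pi_jx_n/|\Pi_jx_n|$ over $0\le j<n$. Any limit point $\nu$ of these averages is stationary for the Feller chain of directions, and $\int E\log|M_1x|\,\nu(\mathrm dx)=\beta$. Applying the ergodic theorem to a suitable ergodic component of $\nu$, we obtain $x\ne0$ with

$$\limsup_{n\to\infty}n^{-1}\log|\Pi_nx|\le\beta\qquad\text{almost surely}.$$

The vectors with this property form a subspace. If $x$ belongs to it, then so does $M_1x$ almost surely, and hence so does every $A_kx$. By irreducibility, the subspace is the whole space, and so $\gamma\le\beta$.

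For the last assertion, we use [4, Theorem 2.5]. It states that an affine recursion with i.i.d. coefficients, finite logarithmic moments and no proper invariant affine subspace has a non-anticipative stationary solution if and only if $\gamma<0$. This applies to (3.1) because $C$ is positive definite. So a stable model has $\gamma<0$.

On the other hand, let $\gamma'>\max(\gamma,0)$. By submultiplicativity, there is $\delta\in(0,1)$ with $E\max_{|x|=1}|\Pi_nx|^\delta=O(\mathrm e^{\delta\gamma'n})$. Then $E|X_n|^\delta=O(\mathrm e^{\delta\gamma'n})$, and the Borel–Cantelli lemma gives $\limsup n^{-1}\log|X_n|\le\gamma'$ almost surely. So a $c$-explosive model has $\gamma\ge c$. Computing $\gamma$ with an error less than $c/3$ separates the two cases. □
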